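\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\tb}{\tilde{\beta}_0}

\begin{document}

\title{\bf A short proof of the uniform expansion of weighted residual empirical processes with diverging number of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The specification tests of Tan, Guo and Zhu rest on a uniform expansion of a weighted residual empirical process. It concerns a nonlinear, possibly misspecified regression with $p$ parameters, and is stated for sub-exponential weights and $p^3\log^6 n=o(n)$. We give a short, self-contained proof. One elementary maximal inequality controls both the least squares estimator and the residual process, with no chaining, symmetrization or Vapnik--Chervonenkis theory. The argument also gives more: the remainder is $O_p\{(p^3\log^3n/n)^{1/4}\}$, and four moments of the weight suffice. We make explicit two requirements that are missing from the original list of conditions, namely localization of the estimator and some smoothness of the error density. Counterexamples show that the expansion is false without either of them, and that our H\"older exponent $1/2$ cannot be lowered.
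\\

{\bf Key words:} Bracketing, diverging number of parameters, nonlinear least squares, weighted residual empirical processes.
\end{abstract}

\section{Introduction}
This paper concerns the asymptotic theory needed to check a parametric mean function when the number of parameters grows with the sample size. We observe $n$ independent copies of $(X,Y)$, where
\begin{equation}\label{model}
Y=m(X)+\varepsilon,
\end{equation}
and the error $\varepsilon$ is independent of $X$, with mean zero and variance $\sigma^2$. The hypothesis to be checked is that $m$ lies in a family $\{m(\cdot,\beta):\beta\in\Theta\subset\mathbb R^p\}$. The law of $(X,Y)$, the family and its dimension $p$ may all change with $n$.

For fixed $p$, \cite{stute2008} and \cite{escanciano2010} built tests from the empirical process of the residuals weighted by a function of the predictors; \cite{koul2002} gives the general theory of such processes. For growing $p$, the unweighted process in linear models was studied by \cite{portnoy1986}, \cite{mammen1996} and \cite{chen2001}. The last paper treats least squares residuals when $p^3\log^2p=o(n)$ and the error density has a bounded derivative. In model checking with growing dimension, \cite{tan2019} used exponential bounds for Vapnik--Chervonenkis classes, and \cite{tanzhu2022} obtained a linear expansion of the nonlinear least squares estimator.

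\cite{tgz} brought weights, nonlinearity and misspecification together. Their main result, Theorem~2.1, expands the weighted residual process uniformly on the real line when $p^3\log^6n=o(n)$. It is the starting point for their null limits, their consistency results and their martingale transformation. They assume a sub-exponential weight, and suggest that otherwise $p$ may have to grow like a smaller power of $n$. Recently \cite{hu2026} replaced the indicator functions by sines and cosines and obtained an expansion in a weighted $L_2$ norm when $p^3\log n=o(n)$. That smooth process is a different object, and its expansion does not imply the one for indicators.

In this paper we prove Theorem~2.1 of \cite{tgz}, including the expansion of the estimator, from first principles. Put $r=(p\log n/n)^{1/2}$. The function classes that occur can be covered by $n^{O(p)}$ brackets of size $O(1/n)$, which is so fine that no further approximation is needed. If the weight is clipped at height $K$, the oscillation of the empirical measure due to estimating the residuals is then at most a constant times
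\[
Kr^2+r/K+1/K^3 .
\]
The terms come from the number of brackets, the variance and the fourth moment of the weight. At $K=r^{-1/2}$ all three equal $r^{3/2}$. The same inequality, with another $K$, controls the Hessian of the least squares criterion, and what remains is a Taylor expansion. The result is a remainder of order $\sqrt n\,r^{3/2}$, with no exponential moments.

The tools are classical. Bracketing at a single scale goes back to \cite{blum1955} and \cite{dehardt1971}. Its combination with truncation and a Bernstein-type bound is the first step of the usual bracketing maximal inequality; see \citet[Lemmas 19.33 and 19.34]{vaart1998}. The order $n^{-3/4}$ is that of \cite{bahadur1966}, and related oscillation bounds in growing dimension are due to \cite{welsh1989} and \cite{he2000}. Our contribution is to show that this first step alone proves the whole theorem, with weaker moment and growth conditions. The original proof is in a supplement that we have not seen, so our comparisons refer to the main text of \cite{tgz}.

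Section~2 states the theorem and the steps of its proof. Section~3 shows that two conditions we have made explicit cannot be omitted, and Section~4 contains a short discussion. All proofs are given in the Supplementary Material at the end of the paper.

\section{Weighted residual empirical processes}
Let $\tb$ and $\hat\beta$ minimize $E\{m(X)-m(X,\beta)\}^2$ and $\sum_{i=1}^n\{Y_i-m(X_i,\beta)\}^2$, respectively, over $\Theta$. Write
\[
e=Y-m(X,\tb),\qquad \hat e_i=Y_i-m(X_i,\hat\beta),\qquad b(x)=m(x,\tb)-m(x).
\]
Thus $e=\varepsilon-b(X)$, and $b=0$ under the null hypothesis. Given a weight function $g$, put $g_0=g-Eg(X)$ and $\bar g=n^{-1}\sum_{i=1}^n g(X_i)$. The process under study is
\begin{equation}\label{U}
\hat U_n(t)=\frac1{\sqrt n}\sum_{i=1}^n[g(X_i)-\bar g]\,I(\hat e_i\le t).
\end{equation}

\subsection{Uniform expansion of the process}
We write $F_\varepsilon$ and $f_\varepsilon$ for the distribution function and density of $\varepsilon$. Dots denote derivatives in $\beta$, and $\|\cdot\|$ is the Euclidean or operator norm. The letter $C$ stands for constants that do not depend on $n$. Set
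\[
\psi(x,\beta)=[m(x)-m(x,\beta)]\dot m(x,\beta),\qquad
\Sigma(\beta)=-E\dot\psi(X,\beta),\qquad \Sigma=\Sigma(\tb).
\]
Let $F\ge\max\{1,|g_0|,\sigma\}$ be an envelope function with $EF^4(X)\le C$. Let $U\subset\Theta$ be an open ball centered at $\tb$, whose radius is at most $1$ and may depend on $n$. The conditions of \cite{tgz}, with their numbering, are as follows.

(A1) $E\varepsilon^2<\infty$. For $\beta\in U$, all entries of $\dot m(x,\beta)$ and $\ddot m(x,\beta)$ are at most $F(x)$ in absolute value.

(A2) The entries of $\psi(X,\tb)$ have fourth moments at most $C$. For $\beta\in U$, all entries of $\dot\psi(x,\beta)$ are at most $F(x)$ in absolute value.

(A3) For $\beta\in U$: (i) the eigenvalues of $\Sigma(\beta)$ lie in $[C^{-1},C]$; (ii) each row of $\Sigma(\beta)$ is differentiable, and the eigenvalues of its Jacobian matrix are at most $C$ in absolute value.

(A4) All entries of $\dot\psi(x,\cdot)$ and $\ddot m(x,\cdot)$ are Lipschitz on $U$ with constant $\sqrt p\,F(x)$.

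(A5) $\Theta$ is compact, and the minimizer $\tb$ is unique and interior to $\Theta$.

(A6) Uniformly in $j$ and $t$, the following matrices have eigenvalues in $[-C,C]$:
\begin{align*}
{\rm(i)}\ \ &E[F^2(X)\dot m(X,\tb)\dot m(X,\tb)^\top];\\
{\rm(ii)}\ \ &E[\ddot m(X,\tb)]\quad\text{and}\quad E[\{\dot m(X,\tb)\}_j\,\ddot m(X,\tb)];\\
{\rm(iii)}\ \ &E[g_0(X)f_\varepsilon(t+b(X))\ddot m(X,\tb)].
\end{align*}

(A7) For some $\sigma_0>0$, $E\exp\{tg_0(X)\}\le\exp(\sigma_0^2t^2/2)$ whenever $|t|<1/\sigma_0$.

We will not use (A6)(ii) or (A7). We use (A6)(i) only with $\max\{1,|g_0|\}$ in place of $F$, so the envelope may differ from one condition to another, as it may in \cite{tgz}. Two more requirements have to be spelled out.

(B1) $\mathbb P(\hat\beta\in U)\to1$.

(B2) $f_\varepsilon\le C$, and $|f_\varepsilon(y)-f_\varepsilon(z)|\le C|y-z|^{1/2}$ for all $y,z$.

\cite{tgz} take $\hat\beta$ to be consistent when they define the process in their equation (2.2). For a neighborhood of fixed radius this implies (B1). We assume no rate of convergence. Condition (B2) holds whenever $f_\varepsilon$ has a derivative bounded by $C$, and under the null hypothesis it follows from their later Condition (A10). Section~3 shows that the conclusion below does not follow from (A1)--(A7) alone, so every proof of it needs assumptions of these two kinds.

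\begin{theorem}\label{main}
Suppose that (A1)--(A5), (A6)(i), (A6)(iii), (B1) and (B2) hold, and that $p^3\log^3n=o(n)$. Let $M(t)=E[g_0(X)\dot m(X,\tb)f_\varepsilon(t+b(X))]$. Then
\begin{align}
\hat U_n(t)={}&\frac1{\sqrt n}\sum_{i=1}^n g_0(X_i)\big\{I[\varepsilon_i\le t+b(X_i)]-E[F_\varepsilon(t+b(X))]\big\}\nonumber\\
&+\frac1{\sqrt n}\sum_{i=1}^n e_iM(t)^\top\Sigma^{-1}\dot m(X_i,\tb)+R_n(t),\label{expansion}
\end{align}
where
\begin{equation}\label{rate}
\sup_{t\in\mathbb R}|R_n(t)|=O_p\Big\{\Big(\frac{p^3\log^3n}{n}\Big)^{1/4}\Big\}=o_p(1).
\end{equation}
In particular, $\sup_t|R_n(t)|=o_p(\nu_n^{-1})$ for every sequence $\nu_n\ge1$ with $p^3\nu_n^4\log^3n=o(n)$.
\end{theorem}

Theorem~2.1 of \cite{tgz} asserts (\ref{expansion}) with a remainder $o_p(1)$ when $p^3\log^6n=o(n)$, and with a remainder $o_p(\nu_n^{-1})$, for a particular sequence $\nu_n\ge1$, when $p^3(\nu_n\log n)^6=o(n)$. Both conclusions are contained in Theorem~\ref{main}, under the null as well as under alternatives.

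\subsection{A maximal inequality and its consequences}
Write $P\phi=E\phi(X,\varepsilon)$ and $P_n\phi=n^{-1}\sum_{i=1}^n\phi(X_i,\varepsilon_i)$. A random index of $\phi$ is held fixed when $P$ is applied, and expectations of suprema may be read as outer expectations. Put
\[
r=(p\log n/n)^{1/2}.
\]
The rate in (\ref{rate}) is $\sqrt n\,r^{3/2}$, and the growth condition implies $pr\to0$.

A bracket $[l,h]$ is the set of functions $\phi$ with $l\le\phi\le h$, and its size is $P(h-l)$. We call a class of functions \emph{small} if it is covered by at most $n^{Cp}$ brackets of size at most $C/n$.

\begin{lemma}\label{max}
Let $\mathcal F$ be a small class whose members satisfy $|\phi|\le H$ and $P\phi^2\le v$. For every $K>0$,
\[
E\sup_{\phi\in\mathcal F}|(P_n-P)\phi|\le C\Big\{Kr^2+\frac vK+P[H\,I(H>K)]+\frac1n\Big\}.
\]
\end{lemma}

Let $\hat u=\hat\beta-\tb$ and $B_\rho=\{u:\tb+u\in U,\ \|u\|\le\rho\}$. A subscript $u$ means evaluation at $(X,\tb+u)$, as in $m_u$, $\dot m_u$ and $\psi_u$. Define
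\[
\Delta_u=m_u-m_0,\qquad D_{u,t}=I(e\le t+\Delta_u)-I(e\le t).
\]
Then $D_{\hat u,t}$ is the change in the indicator caused by estimating $\tb$. The next three results hold under the assumptions of Theorem~\ref{main}. They deal with the estimator, the fluctuation of $D_{u,t}$ and its mean.

\begin{prop}\label{est}
$\|\hat u\|=O_p(\sqrt{p/n})$ and $\|\hat u-\Sigma^{-1}P_n(e\dot m_0)\|=O_p(\sqrt p\,r^2)$.
\end{prop}

\begin{prop}\label{osc}
For $w=1$ and for $w=g_0$,
\[
\sup_{u\in B_r,\,t\in\mathbb R}|(P_n-P)(wD_{u,t})|=O_p(r^{3/2}).
\]
\end{prop}

\begin{prop}\label{drift}
For all $u\in B_r$ and $t\in\mathbb R$, we have $\|M(t)\|\le C$ and
\[
|P(g_0D_{u,t})-M(t)^\top u|\le Cr^{3/2}.
\]
\end{prop}

These statements and Theorem~\ref{main} are proved in Section~S1.

\section{The role of Conditions (B1) and (B2)}
Conditions (A1)--(A7) say nothing about the smoothness of $f_\varepsilon$. They also allow distant parameter values to fit almost as well as $\tb$, because the uniqueness in (A5) is not uniform in $n$. Either omission can destroy the expansion. In the following result, proved in Section~S2, $R_n$ is defined by (\ref{expansion}).

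\begin{prop}\label{counter}
Each of the following occurs in some correctly specified model that satisfies (A1)--(A7) and $p^3\log^6n=o(n)$.\\
{\rm(i)} For any given $\alpha\in(0,1/2)$: Condition (B1) holds, $f_\varepsilon$ is a fixed bounded density that is H\"older continuous with exponent $\alpha$, and $R_n(0)\to\infty$ in probability.\\
{\rm(ii)} The errors are standard normal, so that (B2) holds, and $R_n(0)$ does not tend to zero in probability.
\end{prop}

Thus $1/2$ is the smallest H\"older exponent for which the expansion holds throughout the range of dimensions considered by \cite{tgz}.

\section{Discussion}
The expansion (\ref{expansion}) needs only bracketing at one scale, clipping at one height and Taylor's formula. A weight with four moments permits the same power $n^{1/3}$ for the dimension as a sub-exponential weight. The proof uses only that $\hat\beta$ solves the normal equations in $U$ with probability tending to one, so it also applies to local least squares minimizers.

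The bootstrap and martingale transformation results of \cite{tgz} need arguments beyond the expansion, and we have not reproved them. Nor do we claim that the power of the logarithm in (\ref{rate}) is optimal. For unweighted residuals of linear models, the condition of \cite{chen2001} is weaker by a logarithmic factor.

\section*{Supplementary material}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

\section{Proofs of the results in Section 2}
We take $n$ so large that $\log n\ge1$ and $pr\le1$, and use two elementary facts. A $p\times p$ matrix with entries bounded by $a$ has norm at most $pa$. For $\delta\le1$, every subset of the unit ball of $\mathbb R^p$ contains a $\delta$-net with at most $(3/\delta)^p$ points, by a comparison of volumes.

\begin{proof}[Proof of Lemma \ref{max}]
Let $\phi^K=\max\{-K,\min(\phi,K)\}$. Since $|\phi-\phi^K|\le H\,I(H>K)$, replacing each $\phi$ by $\phi^K$ changes the expected supremum by at most $2P[H\,I(H>K)]$.

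Cover $\mathcal F$ by $N\le n^{Cp}$ brackets of size at most $\eta=C/n$, each of which meets $\mathcal F$. If $l\le\phi\le h$, then $l^K\le\phi^K\le h^K$ and $P(h^K-l^K)\le\eta$. Hence
\[
|(P_n-P)\phi^K|\le\eta+\max_\chi\,(P_n-P)\chi,
\]
where $\chi$ runs over the $2N$ functions $h^K$ and $-l^K$. Each satisfies $|\chi|\le K$, and comparison with a member of $\mathcal F$ in its bracket gives
\[
P\chi^2\le2v+2P(h^K-l^K)^2\le2v+4K\eta.
\]
Since $\exp(x)\le1+x+x^2$ on $[-1,1]$, we have $P\exp(\chi/K)\le\exp(P\chi/K+P\chi^2/K^2)$. By Jensen's inequality and independence,
\[
E\max_\chi(P_n-P)\chi\le\frac Kn\log\sum_\chi E\exp\Big\{\frac nK(P_n-P)\chi\Big\}
\le\frac{K\log(2N)}n+\frac{2v}K+4\eta .
\]
Finally, $\log(2N)/n\le Cr^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{est}]
The negative gradient and the Hessian of $u\mapsto(Y-m_u)^2/2$ are
\[
s_u=\psi_u+\varepsilon\dot m_u,\qquad J_u=-\dot\psi_u-\varepsilon\ddot m_u .
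\]
Thus $s_0=e\dot m_0$ and $PJ_u=\Sigma(\tb+u)$. Condition (A2) allows differentiation under the expectation, so $Ps_0=0$ by (A5). Put $V=(1+|\varepsilon|)F$, which satisfies $PV^2\le C$. By (A1), (A2) and (A4), the entries of $J_u$ are bounded by $V$ and are Lipschitz in $u$ with constant $\sqrt p\,V$. Summing the variances of the entries gives
\begin{equation}\label{moments}
E\|P_ns_0\|^2\le Cp/n,\qquad E\|(P_n-P)J_0\|^2\le Cp^2/n.
\end{equation}
Each row of $\Sigma(\beta)$ is the gradient of an entry of $-E\psi(X,\beta)$, so its Jacobian is symmetric. By (A3)(ii), each row is therefore Lipschitz with constant $C$, and
\begin{equation}\label{Sigma}
\|PJ_u-\Sigma\|\le C\sqrt p\,\|u\|.
\end{equation}

For $0<\rho\le1$, consider the functions $z^\top(J_u-J_0)z$ with $u\in B_\rho$ and $\|z\|\le1$. They are bounded by $H=2pV\min\{1,\sqrt p\,\rho\}$. They are Lipschitz in $(u,z)$ with constant $Cp^{3/2}V\le CnV$, so $n^{-2}$-nets for $u$ and $z$ show that they form a small class. Apply Lemma~\ref{max} with $v=PH^2$ and $K=\sqrt v/r$. As $P[H\,I(H>K)]\le v/K$, the resulting bound is $C(r\sqrt v+1/n)$. Since $J_u$ is symmetric, this and (\ref{moments}) yield
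\[
\omega(\rho):=\sup_{u\in B_\rho}\|(P_n-P)J_u\|=O_p\big(pr\min\{1,\sqrt p\,\rho\}+p/\sqrt n\big).
\]
In particular, $\omega(1)=o_p(1)$ and $\omega(r)=O_p(\sqrt p\,r)$.

On the event $\hat\beta\in U$, the normal equations $P_ns_{\hat u}=0$ can be written as
\[
P_ns_0=A\hat u,\qquad A=\int_0^1P_nJ_{\tau\hat u}\,d\tau .
\]
By (A3)(i), $\lambda_{\min}(A)\ge C^{-1}-\omega(1)$. Hence $\|\hat u\|=O_p(\sqrt{p/n})$ by (B1) and (\ref{moments}), and so $\mathbb P(\hat u\in B_r)\to1$. When $\hat u\in B_r$, (\ref{Sigma}) gives $\|A-\Sigma\|\le\omega(r)+C\sqrt p\,r$. Therefore
\[
\|\hat u-\Sigma^{-1}P_ns_0\|=\|\Sigma^{-1}(\Sigma-A)\hat u\|=O_p(\sqrt p\,r^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{osc}]
Let $G=\max\{1,|g_0|\}$, so that $|w|\le G\le F$. For $u\in B_r$, Condition (A1) gives $|\Delta_u-u^\top\dot m_0|\le pr^2F\le rF$. By (A6)(i) and $PF^4\le C$,
\begin{equation}\label{Delta}
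P(G^2\Delta_u^2)\le Cr^2 .
\end{equation}
Given $X$, the density of $e$ is bounded by $C$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{variance}
P(wD_{u,t})^2\le CP(G^2|\Delta_u|)\le Cr .
\end{equation}

Next we show that the functions $wD_{u,t}$ form a small class. For each point $u'$ of an $n^{-3}$-net of $B_r$, put $W=e-\Delta_{u'}$ and choose $-\infty=t_0<\dots<t_{n^2}=\infty$ with $\mathbb P(t_{j-1}<W\le t_j)=n^{-2}$. If $\|u-u'\|\le n^{-3}$, then $|\Delta_u-\Delta_{u'}|\le n^{-2}F$ by (A1). So for $t_{j-1}\le t\le t_j$,
\[
I(W\le t_{j-1}-n^{-2}F)\le I(e\le t+\Delta_u)\le I(W\le t_j+n^{-2}F).
\]
Conditioning on $X$ shows that the outer indicators differ with probability at most $Cn^{-2}$. We have thus covered all the functions $I(e\le t+\Delta_u)$, including those with $u=0$, by $n^{Cp}$ brackets of width at most $C/n$ in $L_2(P)$. Two such brackets $[l,h]$ and $[l',h']$ give a bracket $[l-h',h-l']$ for $D_{u,t}$. Multiply its ends by $w$, exchanging them where $w<0$. By the Cauchy--Schwarz inequality, the resulting bracket has size at most $C/n$.

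Now apply Lemma~\ref{max} with $H=G$, $v=Cr$ and $K=r^{-1/2}$. Since $P[G\,I(G>K)]\le PG^4/K^3$, the bound is
\[
C(Kr^2+r/K+1/K^3+1/n)\le Cr^{3/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{drift}]
For a unit vector $z$, (A6)(i) gives $|z^\top M(t)|\le CP|g_0z^\top\dot m_0|\le C$. Next,
\[
P(g_0D_{u,t})=P\big[g_0\{F_\varepsilon(t+b+\Delta_u)-F_\varepsilon(t+b)\}\big].
\]
By (B2), $G\ge1$ and (\ref{Delta}), this differs from $P[g_0f_\varepsilon(t+b)\Delta_u]$ by at most
\[
CP(G|\Delta_u|^{3/2})\le C\{P(G^2\Delta_u^2)\}^{3/4}\le Cr^{3/2}.
\]
By (A4), $|\Delta_u-u^\top\dot m_0-\frac12u^\top\ddot m_0u|\le p^{3/2}r^3F\le r^{3/2}F$. In $P[g_0f_\varepsilon(t+b)\Delta_u]$, the linear term contributes $M(t)^\top u$. The quadratic term contributes at most $Cr^2$ in absolute value, by (A6)(iii), and the rest at most $Cr^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
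By Proposition~\ref{est} and (B1), we may work on the event $\hat u\in B_r$. All bounds below are uniform in $t$. Let $Q_t=I(e\le t)-\mathbb P(e\le t)$. The weights $g(X_i)-\bar g=g_0(X_i)-P_ng_0$ sum to zero, so
\[
n^{-1/2}\hat U_n(t)=P_n(g_0Q_t)+P_n(g_0D_{\hat u,t})-(P_ng_0)\,P_n(Q_t+D_{\hat u,t}).
\]
We have seen that the indicators $I(e\le t)$ form a small class. Lemma~\ref{max} with $H=v=1$ and $K=1/r$ gives $P_nQ_t=O_p(r)$. Since $|D_{u,t}|=D_{u,t}^2$, Proposition~\ref{osc} and (\ref{variance}) with $w=1$ give $P_nD_{\hat u,t}=O_p(r)$. As $P_ng_0=O_p(n^{-1/2})$, the last term in the display is $O_p(r^2)$. Proposition~\ref{osc} with $w=g_0$ now yields
\begin{equation}\label{almost}
n^{-1/2}\hat U_n(t)=P_n(g_0Q_t)+P(g_0D_{\hat u,t})+O_p(r^{3/2}).
\end{equation}
By Propositions \ref{drift} and \ref{est}, and because $\sqrt p\,r^2\le r^{3/2}$,
\[
P(g_0D_{\hat u,t})=M(t)^\top\Sigma^{-1}P_n(e\dot m_0)+O_p(r^{3/2}).
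\]
Multiplying by $\sqrt n$ gives (\ref{expansion}) and (\ref{rate}). The last assertion follows from $\nu_n\sqrt n\,r^{3/2}=(p^3\nu_n^4\log^3n/n)^{1/4}$.
\end{proof}

\section{Proof of Proposition \ref{counter}}
In both examples $Y=\varepsilon$, $\tb=0$ and $U$ is the open unit ball. The model is linear on $U$, the coordinates of $X$ and the weight are bounded by $1$, and $\Sigma$ is diagonal with entries $1$ or $1/2$. Hence (A1)--(A7) hold with a constant envelope.

(i) Fix a bounded $\alpha$-H\"older density with mean $0$ and variance $1$ such that, for some $c>0$ and all $y$ near $0$,
\[
f_\varepsilon(y)=f_\varepsilon(0)+c(1+\alpha)\,{\rm sgn}(y)|y|^\alpha .
\]
Take $p=\lfloor n^\kappa\rfloor$ with $\alpha/(1+\alpha)<\kappa<1/3$. Let $X=\xi Z$, where $\xi$ is uniform on $\{0,1\}$ and $Z$ is independent of $\xi$ and uniform on $\{-1,1\}^{p-1}$. For $\beta=(\gamma,\vartheta)$ in the closed unit ball, let $m(x,\beta)=\gamma+\vartheta^\top x$. Take $g(x)=x_1^2$, so that $g(X)=\xi$. Then $\Sigma={\rm diag}(1,\frac12,\dots,\frac12)$ and $P(g_0\dot m_0)=0$, whence $M(t)=0$. By (\ref{moments}), the unconstrained estimator $(P_nJ_0)^{-1}P_ns_0$ tends to zero in probability, so (B1) holds.

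The proofs of Proposition~\ref{est} and of (\ref{almost}) use no part of (B2) other than the boundedness of $f_\varepsilon$. Therefore $R_n(0)=\sqrt n\,P(g_0D_{\hat u,0})+o_p(1)$. For $u=(\gamma,\vartheta)\in B_r$ we have $|\Delta_u|\le\sqrt p\,r\to0$ and $P(g_0\Delta_u)=0$. So for large $n$,
\[
P(g_0D_{u,0})=\frac c4\big\{E|\gamma+\vartheta^\top Z|^{1+\alpha}-|\gamma|^{1+\alpha}\big\}
\ge\frac c4\big\{(\|\vartheta\|/\sqrt3)^{1+\alpha}-|\gamma|^{1+\alpha}\big\}.
\]
Here we used $E|\gamma+\vartheta^\top Z|\ge E|\vartheta^\top Z|\ge\|\vartheta\|/\sqrt3$, which follows from symmetry, H\"older's inequality and $E(\vartheta^\top Z)^4\le3\|\vartheta\|^4$.

Proposition~\ref{est} gives $\hat\gamma=O_p(n^{-1/2})$ and $\|\hat\vartheta-2P_n(\varepsilon\xi Z)\|=o_p(n^{-1/2})$. Given all the pairs $(\varepsilon_i,\xi_i)$, the coordinates of $\sqrt n\,P_n(\varepsilon\xi Z)$ are independent and centered. Their common variance $P_n(\varepsilon^2\xi)$ tends to $1/2$ in probability, and their fourth moments are at most three times its square. By Chebyshev's inequality, $n\|\hat\vartheta\|^2/p\to2$ in probability. Thus, for some $c'>0$ and with probability tending to one,
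\[
\sqrt n\,P(g_0D_{\hat u,0})\ge c'\sqrt n\,(p/n)^{(1+\alpha)/2}.
\]
The right side diverges because $\kappa(1+\alpha)>\alpha$.

(ii) Let $X$ be uniform on $\{-1,1\}^2$, $\varepsilon\sim N(0,1)$ and $g(x)=x_2$. Let $\Theta$ be the union of $\Theta_1=[-1,1]^2$ and $\Theta_2=[-1,1]\times[2,4]$, and for $\beta=(\gamma,\vartheta)$ put
\[
m(x,\beta)=\begin{cases}\gamma+\vartheta x_1,&\beta\in\Theta_1,\\ \gamma+(\vartheta-3)x_2+x_1/n,&\beta\in\Theta_2.\end{cases}
\]
The population criterion is at least $n^{-2}$ on $\Theta_2$, so $\tb=0$ is its unique minimizer. Also $M(t)=0$.

Put $T_j=n^{-1/2}\sum_i\varepsilon_iX_{ij}$, where $X_{i0}=1$. Then $(T_0,T_1,T_2)$ converges in distribution to $N(0,I_3)$. On each $\Theta_j$ the model is linear up to a fixed offset, and its Gram matrix tends to the identity. The least residual sum of squares on $\Theta_j$ is therefore $\sum_i\varepsilon_i^2-T_0^2-T_j^2+o_p(1)$. The event $\Omega_n=\{|T_1|<1,\ |T_2|>2\}$ has a positive limiting probability, and it follows that $\mathbb P(\Omega_n\cap\{\hat\beta\notin\Theta_2\})\to0$.

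Theorem~\ref{main} applies to the model with parameter space $\Theta_2$ alone. For that model $b(x)=x_1/n$, $\Sigma=I_2$ and $M(0)=(0,f_\varepsilon(1/n))^\top$. Replacing $b$ by $0$ changes each of the two sums in its expansion at $t=0$ by $o_p(1)$, as a variance calculation shows. Hence, on $\Omega_n$,
\[
\hat U_n(0)=\frac1{\sqrt n}\sum_{i=1}^nX_{i2}\{I(\varepsilon_i\le0)-\tfrac12\}+f_\varepsilon(0)T_2+o_p(1).
\]
For the full model this says that $R_n(0)=f_\varepsilon(0)T_2+o_p(1)$ on $\Omega_n$, where $|T_2|>2$. \qed

\end{document}
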